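# Exact shot noise of a disordered normal-metal–superconductor junction at any length and any number of channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average shot-noise power and conductance of a disordered wire attached to a superconductor are calculated exactly, for arbitrary length, number of channels, and interface transparencies. This is achieved by solving the scaling equation of a time-reversal-symmetric wire for the mean density of transmission eigenvalues. The result is a finite sum of integrals over Legendre functions. Beyond the localization length the average noise power tends to 5/4 of the Poisson value, for every number of channels and every interface, in place of the diffusive value 2/3. The superconductor then enhances the noise-to-current ratio by 5/3 rather than by 2.

---

The shot noise of a conductor reflects both the size of the transferred charges and the correlations between them. Both enter the Fano factor $F=\langle P\rangle/2e\langle|I|\rangle$, the average noise power in units of the Poisson value. De Jong and Beenakker [1] expressed the noise of a normal-metal–superconductor (NS) junction through the transmission eigenvalues of the normal region (see also Ref. [2]). For a diffusive wire they found $F=2/3$, twice the normal-state value, and this doubling has been observed [3]. The theory has since been extended to finite voltage and higher cumulants [4], and weak-localization corrections are known [5]. These calculations require a large number $N$ of channels and a length $L\ll N\ell$, with $\ell$ the mean free path. In this paper we remove both restrictions. We obtain the average noise for all $N$ and $L$, with an arbitrary tunnel barrier at the interface, and we prove that $F\to5/4$ as $L\to\infty$.

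The obstacle is that the noise formula requires time-reversal symmetry. The Dorokhov–Mello–Pereyra–Kumar (DMPK) scaling equation [6] reduces to free fermions, with an explicit eigenvalue density, when that symmetry is *broken* [7]. With time-reversal symmetry the case $N=1$ is classical [8]. For general $N$, Caselle [9] wrote the joint distribution in terms of spherical functions of $N$ variables, which he evaluated asymptotically. The thick-wire limit $N\to\infty$ can be treated by Fourier analysis of the supersymmetric sigma model [10], whose radial eigenfunctions have been constructed [10,11]. We borrow two ideas: the duality between the DMPK equation and the sigma model [12], and the use of intertwining operators for deformed Calogero–Moser systems [13]. What is new, to our knowledge, is the complete eigenfunction expansion at finite $N$ for an arbitrary barrier, its explicit coefficients, and the consequences for the NS junction.

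We begin by recalling the model. Let $T_n$ be the transmission eigenvalues of the normal region, and put $u_n=2/T_n-1\ge1$. At zero temperature, zero magnetic field, and small voltage $V$, the conductance [14] and the noise power [1] are

$$G_{\rm NS}=2G_0\sum_{n=1}^N u_n^{-2},\qquad P_{\rm NS}=4P_0\sum_{n=1}^N\left(u_n^{-2}-u_n^{-4}\right),\tag{1}$$

with $G_0=2e^2/h$ and $P_0=2e|V|G_0$. Define $S(z)=\sum_n(u_n+z)^{-1}$ and the resolvent $R(z)=\langle S(z)\rangle$. Then

$$\langle G_{\rm NS}\rangle=-2G_0R'(0),\qquad \langle P_{\rm NS}\rangle=\tfrac23P_0\left[R'''(0)-6R'(0)\right].\tag{2}$$

We abbreviate $\sigma_z=z^2-1$. For a weakly disordered wire without spin-orbit scattering, the DMPK equation states that the $u_n$ diffuse in the "time" $t$ with generator $\mathcal L$, where

$$t=\frac{2L}{(N+1)\ell},\qquad \mathcal L=\sum_n\partial_{u_n}\sigma_{u_n}\partial_{u_n}+\sum_{n\ne n'}\frac{\sigma_{u_n}}{u_n-u_{n'}}\,\partial_{u_n}.\tag{3}$$

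A barrier with transparencies $\tau_n\in(0,1]$ enters through the initial condition $u_n^0=2/\tau_n-1$ [15]. The averages of Ref. [1] are the limit $N\to\infty$ of this model at fixed $L/\ell$.

The process (3) is the radial part of Brownian motion on ${\rm Sp}(2N,\mathbb R)/{\rm U}(N)$ [16]. Its transition density is positive, and all moments of the $u_n$ are finite. Hence, for a smooth symmetric function $w(u)$ of at most polynomial growth, Itô's formula gives

$$\mathcal Lw=-Ew\quad\Longrightarrow\quad\langle w\rangle=e^{-Et}\,w(u^0).\tag{4}$$

We shall expand $S(z)$ in such eigenfunctions. Until further notice $N\ge2$.

The expansion uses the Mehler–Fock transform [17]. Let $\mathsf P_\nu$ be the Legendre function, and write $p_k=\mathsf P_\nu$ for $\nu=-\frac12+ik$. The transform and its inverse are

$$\hat f(k)=\int_1^\infty\! dx\,f(x)p_k(x),\qquad f(x)=\int_0^\infty[dk]\,\hat f(k)p_k(x),\qquad [dk]\equiv k\tanh(\pi k)\,dk.\tag{5}$$

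For a function of $x,y\ge1$ we transform in both variables and put

$$s=i(k_1+k_2),\qquad d=i(k_1-k_2).$$

We say that $f\in\mathcal T_\kappa$, with $\kappa>0$, if $\hat f$ is analytic in the tube $|{\rm Re}\,s|,|{\rm Re}\,d|<\kappa$ and decreases rapidly in every smaller tube.

A smooth function belongs to $\mathcal T_\kappa$ if it is $O((x+y)^{-\kappa-1})$ together with all its derivatives by $x\partial_x$ and $y\partial_y$. Analyticity follows from $|p_k(x)|\le(2x)^{|{\rm Im}\,k|}p_0(x)$ and $p_0(x)=O(x^{-1/2}\ln 2x)$. Rapid decrease follows from partial integration with the Legendre operator.

The first step of the calculation trades the $N$ variables $u_n$ for three, as in Ref. [12]. Consider

$$Z=\prod_{n=1}^N\prod_{i=1}^3(u_n+z_i)^{e_i},\qquad (e_1,e_2,e_3)=(-\tfrac12,-\tfrac12,1).$$

Since $\sum_ie_i=0$, a decomposition into partial fractions gives

$$\frac{\mathcal LZ}{Z}=\sum_i\Big\{-\sigma_{z_i}\big[e_i(e_i-\tfrac12)S'(z_i)+\tfrac12e_iS(z_i)^2\big]-2e_i\Big[e_iz_i+\sum_{j\ne i}\frac{e_j\sigma_{z_i}}{z_i-z_j}\Big]S(z_i)\Big\}.$$

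Each exponent satisfies $e_i(e_i-\frac12)=\frac12$, so this is the same as

$$\mathcal LZ=-\sum_i\Big[\frac{\sigma_{z_i}}{2e_i}\partial_{z_i}^2+2e_iz_i\partial_{z_i}+2\sum_{j\ne i}\frac{e_j\sigma_{z_i}}{z_i-z_j}\partial_{z_i}\Big]Z.\tag{6}$$

Now substitute $z_{1,2}=\cosh(\theta_1\pm\theta_2)$, $x=\cosh\theta_1$, $y=\cosh\theta_2$, and $z_3=c$. We obtain

$$Z=\prod_n\frac{u_n+c}{\sqrt{W(x,y,-u_n)}},\qquad W(x,y,c)=x^2+y^2+c^2-2xyc-1.\tag{7}$$

Equation (6) becomes $2\mathcal LZ=HZ$, with $W\equiv W(x,y,c)$ and

$$H=W^2\left(\partial_x\sigma_xW^{-2}\partial_x+\partial_y\sigma_yW^{-2}\partial_y-\sigma_c^{-1}\partial_c\sigma_c^2W^{-2}\partial_c\right).\tag{8}$$

The second step separates the variables in $H$. In the following operator products, a derivative acts on everything to its right. Define

$$X=\sigma_x\partial_x,\quad Y=\sigma_y\partial_y,\quad C=\partial_c\sigma_c,\qquad \xi=x-yc,\quad\eta=y-xc,\quad\zeta=c-xy.$$

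The three operators $\lambda_1=\partial_xX$, $\lambda_2=\partial_yY$, and $\mu=\partial_cC$ commute. From them we form

$$\epsilon=\mu-\lambda_1-\lambda_2,\qquad b_{1,2}=\mu\mp(\lambda_1-\lambda_2),\qquad K=\mu\epsilon-\lambda_1b_1-\lambda_2b_2.\tag{9}$$

In this notation $H=2-\epsilon-4W^{-1}v$, with the vector field $v=\xi X+\eta Y-\zeta\sigma_c\partial_c$. We claim that

$$\mathcal B=\tfrac12WK+\xi Xb_1+\eta Yb_2+\zeta C\epsilon+2XYC\qquad\text{satisfies}\qquad H\mathcal B=-\mathcal B\epsilon.\tag{10}$$

To verify this we use the polynomial identities

$$\xi^2-\sigma_y\sigma_c=W,\qquad \xi\sigma_x-\eta\zeta=xW,$$

and those obtained from them by permuting $(x,\xi)$, $(y,\eta)$, $(c,\zeta)$. They imply

$$\begin{gathered}v(\xi)=\xi(W-2c\zeta),\qquad v(\eta)=\eta(W-2c\zeta),\qquad v(\zeta)=-(c+xy)W,\\ v(W)=2W(\sigma_x+\sigma_y-\sigma_c)+2\sigma_x\sigma_y\sigma_c.\end{gathered}\tag{11}$$

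We also have $X^2=\sigma_x\lambda_1$, $Y^2=\sigma_y\lambda_2$, $\sigma_c\partial_c=C-2c$, and $\sigma_c\partial_cC=\sigma_c\mu$. Multiplying out, we find

$$\begin{aligned}W^{-1}v\mathcal B={}&(x^2+y^2-1-xyc)K+\sigma_x\lambda_1b_1+\sigma_y\lambda_2b_2-\sigma_c\mu\epsilon\\&+\xi X(\tfrac12K+b_1)+\eta Y(\tfrac12K+b_2)-\tfrac12\zeta CK-(c+xy)C\epsilon\\&+2xYC\lambda_1+2yXC\lambda_2-2cXY\mu.\end{aligned}\tag{12}$$

Next write $O^\sharp=2O-[\epsilon,O]$. The commutators $[\lambda_1,x]=2X+2x$, $[\lambda_1,X]=2x\lambda_1$, $[\mu,c]=2C$, and $[\mu,C]=2C+2c\mu$ give

$$\begin{aligned}W^\sharp&=4\xi X+4\eta Y-4\zeta C+8x^2+8y^2-12xyc-4,\\(\xi X)^\sharp&=4\xi X-2cXY+2yXC+(4\sigma_x+2-2xyc)\lambda_1,\\(\zeta C)^\sharp&=-4(c+xy)C-2yXC-2xYC-(4\sigma_c+2-2xyc)\mu,\\(XYC)^\sharp&=2xYC\lambda_1+2yXC\lambda_2-2cXY\mu.\end{aligned}$$

The expression for $(\eta Y)^\sharp$ follows by interchanging $x$ and $y$. Adding the five terms shows that $\mathcal B^\sharp$ is four times (12), which proves (10).

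The operator $H$ is formally symmetric with weight $\sigma_cW^{-2}$, and $\epsilon$ is formally symmetric with weight $\sigma_c$. Transposing (10) therefore gives $\mathcal AH=-\epsilon\mathcal A$, with

$$\mathcal A=\left(\tfrac12KW-b_1\partial_x\sigma_x\xi-b_2\partial_y\sigma_y\eta-\epsilon C\zeta-2\,\partial_x\sigma_x\,\partial_y\sigma_y\,C\right)W^{-2}.\tag{13}$$

The products $p_{k_1}(x)p_{k_2}(y)\mathsf P_m'(c)$ are joint eigenfunctions of the operators (9). We denote the eigenvalues by the same symbols as the operators:

$$\begin{gathered}\lambda_j=-k_j^2-\tfrac14,\qquad \mu=m(m+1),\qquad \epsilon=\mu+k_1^2+k_2^2+\tfrac12,\\ b_{1,2}=\mu\pm(k_1^2-k_2^2),\qquad K=(s^2-\mu)(d^2-\mu)+\mu.\end{gathered}\tag{14}$$

We also need the following polynomial in $\lambda_1$ and $\lambda_2$:

$$D_m=\left[m^2+(k_1+k_2)^2\right]\left[m^2+(k_1-k_2)^2\right].\tag{15}$$

It satisfies $K-2m\epsilon=D_m$ and $K+2(m+1)\epsilon=D_{m+1}$. Consequently, for any smooth $f(x,y)$ and $c\to\infty$,

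$$\mathcal B(fc^{m-1})=\tfrac12(D_{m+1}f)\,c^{m+1}+O(c^m),\qquad \mathcal A(fc^{m+1})=\tfrac12(D_mf)\,c^{m-1}+O(c^{m-2}).\tag{16}$$

These leading terms determine the product of the two operators:

$$4\mathcal A\mathcal B=K^2+2K\epsilon-4\mu\epsilon^2,\qquad\text{with eigenvalue }D_mD_{m+1}.\tag{17}$$

Indeed, the difference of the two sides commutes with $\epsilon$. By (16) it maps $fc^{m-1}$ to $\sum_{j\ge1}c^{m-1-j}M_jf$, where the $M_j$ are differential operators in $x,y$ that depend polynomially on $m$. The first nonzero $M_j$ would obey

$$[\lambda_1+\lambda_2,M_j]=-j(2m+1-j)M_j.$$

This is impossible, because the right-hand side has the higher degree in $m$.

The third step constructs eigenfunctions of $\mathcal L$. The function $\Psi=\mathcal AZ$ satisfies

$$2\mathcal L\Psi=-\epsilon\Psi.\tag{18}$$

It is rational in $c$, with possible poles only on $W=0$. Suppose it had a pole there. By (11), $v(W)\ne0$ at a generic point of that surface, so each application of $\epsilon$ would raise the order of the pole by two. But $(-\epsilon)^j\Psi=\mathcal A(2\mathcal L)^jZ$ has a pole of order at most five for every $j$, since $\mathcal L^jZ$ is regular there. Hence $\Psi$ is a polynomial in $c$, of degree at most $N-2$ by (16). We may write

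$$\Psi=\sum_{m=1}^{N-1}(2m+1)\,\psi_m(x,y)\,\mathsf P_m'(c).$$

To bound $\psi_m$, fix $c<-1$. Both $W$ and $W(x,y,-u_n)$ are then polynomials in $x,y$ with nonnegative coefficients, and both are at least $(x+y)^2$. The derivatives $x\partial_x$, $y\partial_y$, $\partial_c$, and $\partial_{u_n}$ therefore do not worsen the decay of their negative powers. Thus $Z=O((x+y)^{-N})$, and each term of (13) supplies a further factor $O((x+y)^{-2})$. The constants grow at most polynomially with the $u_n$.

Interpolation at $N-1$ such values of $c$ now shows that $\psi_m\in\mathcal T_{N+1}$. Its transform is

$$w_m(k_1,k_2;u)=\frac1{2m(m+1)}\int_{-1}^1\!dc\,(1-c^2)\mathsf P_m'(c)\int_1^\infty\!\!dx\int_1^\infty\!\!dy\;p_{k_1}(x)p_{k_2}(y)\,\mathcal AZ.\tag{19}$$

This function is smooth, symmetric, and polynomially bounded in the $u_n$. It is even in each $k_j$ and symmetric under their interchange. Because $N+1>2$, we may also define

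$$w_0(k;u)=w_1(k+i,k-i;u).\tag{20}$$

Equation (18) yields

$$\mathcal Lw_m=-\tfrac12\epsilon\,w_m\quad(m\ge1),\qquad \mathcal Lw_0=-(k^2+\tfrac14)\,w_0.\tag{21}$$

The last step recovers $Z$ from $\Psi$. Let $f_m\in\mathcal T_m$ have the transform $\hat f_m=4(2m+1)w_m/(D_mD_{m+1})$, and define the remainder

$$Q=Z-\sum_{m=1}^{N-1}\mathcal B\,(f_m\mathsf P_m')=\sum_{j=0}^NQ_j(x,y)\,c^j.\tag{22}$$

By (17), $\mathcal AQ=0$. We will show that $Q_j=0$ for $j\ge2$, and we will compute $Q_1$.

For this we need to know how $x$ and $X$ act on transforms. Let $\alpha$ and $\beta$ be polynomials in the Legendre operator, and put $g=(\alpha+\nu\beta)\hat f$. The recurrence relations of $\mathsf P_\nu$ give

$$\begin{aligned}(x\alpha+X\beta)f&=\frac1{2i}\int_{-\infty}^\infty dk\,\tanh(\pi k)\,(\nu+1)\,g(k)\,\mathsf P_{\nu+1}(x)\\&=\frac1{2i}\int_{-\infty}^\infty dk\,\tanh(\pi k)\,\nu\,g(k+i)\,p_k(x).\end{aligned}\tag{23}$$

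The second line holds if $g$ is analytic and rapidly decreasing for $0\le{\rm Im}\,k\le1$. The pole of $\tanh\pi k$ at $k=i/2$ is cancelled by the factor $\nu+1$. The new transform is $\nu g(k+i)/2ik$ plus its image under $k\to-k$, and this sum is regular at $k=0$.

We call $\alpha+\nu\beta$ the symbol of the operator. For an operator built from both $(x,X)$ and $(y,Y)$, we apply the rule in both variables. In particular, multiplication by $x$ or by $y$ maps $\mathcal T_\kappa$ into $\mathcal T_{\kappa-1}$ when $\kappa>1$.

Since $W=x\xi+y\eta+\sigma_c$, we can regroup (10) as

$$\mathcal B=\xi U_1+\eta U_2+CU_3+\tfrac12\sigma_cK+cC\epsilon.\tag{24}$$

With $q(s)=(s+m)(s-m-1)$, the operators $U_j$ and their symbols, calculated from (14), are

$$\begin{aligned}U_1&=\tfrac12xK+Xb_1:&&\tfrac12K+\nu_1b_1=\tfrac12q(s)q(d),\\U_2&=\tfrac12yK+Yb_2:&&\tfrac12K+\nu_2b_2=\tfrac12q(s)q(-d),\\U_3&=2XY-xy\epsilon:&&2\nu_1\nu_2-\epsilon=q(s).\end{aligned}\tag{25}$$

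These symbols cancel poles of $\hat f_m$, because $D_mD_{m+1}=q(s)q(-s)q(d)q(-d)$.

For $U_1f_m$ we have $g\propto w_m/[q(-s)q(-d)]$, which is analytic when ${\rm Re}\,s$ and ${\rm Re}\,d$ lie in $(-m-1,m)$. The shift in (23) lowers both $s$ and $d$ by one. Hence $U_1f_m\in\mathcal T_m$, and likewise $U_2f_m\in\mathcal T_m$. For $U_3f_m$ we have $g\propto w_m/[q(-s)q(d)q(-d)]$. Shifting $k_1$ and $k_2$ together lowers $s$ by two and leaves $d$ fixed, so $U_3f_m\in\mathcal T_{m-1}$ for $m\ge2$.

It follows from (24) that, for $m\ge2$, every coefficient of the polynomial $\mathcal B(f_m\mathsf P_m')$ lies in $\mathcal T_{m-1}$. The coefficients of $Z$ lie in $\mathcal T_{N-1}$. The term $m=1$ is quadratic in $c$, with leading coefficient $\frac12D_2f_1\in\mathcal T_1$. Therefore $Q_j\in\mathcal T_1$ for all $j\ge2$.

By (16), the highest nonzero coefficient $Q_j$ obeys $D_{j-1}Q_j=0$. For $j\ge2$ the multiplier $D_{j-1}$ is positive, so $Q_j=0$. We conclude that $Q=Q_0+cQ_1$, with $D_0Q_1=0$.

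The only contribution to $Q_1$ that need not lie in $\mathcal T_1$ comes from $m=1$. The coefficient of $c$ in $\mathcal Bf_1$ is $J=(2U_3-yU_1-xU_2)f_1$, and by (25) this operator has the symbol $q(s)(4-d^2)$. Thus

$$g=\frac{12\,w_1}{(s-1)(s+2)(1-d^2)}.$$

The joint shift of the two contours now ends just short of the pole at $s=-2$, and gives

$$J=3\iint_{\mathbb R^2}dk_1dk_2\,\tanh(\pi k_1)\tanh(\pi k_2)\,\frac{\nu_1\nu_2\,w_1(k_1+i,k_2+i)}{(s+0^+)(3-s)(1-d^2)}\,p_{k_1}(x)p_{k_2}(y).\tag{26}$$

We split $1/(s+0^+)$ into $\pi\delta(k_1+k_2)$ and a principal value. On the line $k_2=-k_1$ one has $\nu_1\nu_2=(1-d^2)/4$. The delta function therefore contributes $-\tilde Q$ to $J$, where

$$\tilde Q(x,y)=\frac\pi2\int_0^\infty dk\,\tanh^2(\pi k)\,w_0(k;u)\,p_k(x)p_k(y).\tag{27}$$

In the principal-value part, the factor multiplying $p_{k_1}(x)p_{k_2}(y)/s$ is symmetric in $k_1$ and $k_2$. On the line $k_2=-k_1$ it is thus invariant under $(k_1,k_2)\to(-k_1,-k_2)$. Symmetrizing the integrand under this sign change removes the pole, so this part has a smooth, rapidly decreasing transform.

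Consequently $Q_1-\tilde Q$ has a smooth, rapidly decreasing transform. It is annihilated by $D_0=(\lambda_1-\lambda_2)^2$, since $Q_1$ and $\tilde Q$ both are. The multiplier $(k_1^2-k_2^2)^2$ is nonzero almost everywhere, and so $Q_1=\tilde Q$.

We can now assemble the resolvent. At $y=1$ we have $Z=\prod_n(u_n+c)/(u_n+x)$, $W=(c-x)^2$, $\zeta=-\xi=c-x$, and $Y=0$. Differentiate (22) with respect to $c$ at $y=1$ and $c=x=z$. Then $Z$ gives $S(z)$, the remainder gives $\tilde Q(z,1)$, and $\mathcal B(p_{k_1}p_{k_2}\mathsf P_m')$ gives

$$\rho_m(z)=\epsilon\mu\,p_{k_1}(z)\mathsf P_m(z)+b_1(1-z^2)\,p_{k_1}'(z)\mathsf P_m'(z).\tag{28}$$

This expands $S(z)$ in the eigenfunctions (21). The bounds on $w_m$ allow us to average under the integrals, and (4) leads to

$$\boxed{\;R(z)=\int d\omega_0\;p_k(z)+\sum_{m=1}^{N-1}\iint d\omega_m\;\rho_m(z),\;}\tag{29}$$

where all integrals run from $0$ to $\infty$ and

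$$\begin{aligned}d\omega_0&=\frac\pi2\tanh^2(\pi k)\;w_0(k;u^0)\;e^{-(k^2+1/4)t}\,dk,\\d\omega_m&=\frac{4(2m+1)}{D_mD_{m+1}}\;w_m(k_1,k_2;u^0)\;e^{-\epsilon t/2}\,[dk_1][dk_2].\end{aligned}\tag{30}$$

The derivation assumed $z\ge1$. In the $z$ plane cut along $(-\infty,-1]$, however, $p_k(z)$ grows at most exponentially with $k$, locally uniformly in $z$. For $t>0$ the Gaussian factors in (30) make the right-hand side of (29) analytic in the cut plane. The equation therefore holds there, and in particular at $z=0$.

The derivatives at $z=0$ follow from Legendre's equation. Put $A_m=p_{k_1}'(0)\mathsf P_m(0)$ and $B_m=p_{k_1}(0)\mathsf P_m'(0)$, where [17]

$$p_k(0)=\frac{\sqrt\pi}{|\Gamma(\frac34+\frac{ik}2)|^2},\qquad p_k'(0)=-\frac{2\sqrt\pi}{|\Gamma(\frac14+\frac{ik}2)|^2}.$$

Substitution of (29) into (2) gives

$$\frac{\langle G_{\rm NS}\rangle}{G_0}=-2\int d\omega_0\,p_k'(0)-2\sum_{m=1}^{N-1}\iint d\omega_m\left[A_m\mu(\epsilon-b_1)+B_m(\epsilon\mu-b_1\lambda_1)\right],\tag{31}$$

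$$\begin{aligned}\frac{\langle P_{\rm NS}\rangle}{P_0}={}&-\frac23\int d\omega_0\left(\tfrac{15}4-k^2\right)p_k'(0)\\&-\frac23\sum_{m=1}^{N-1}\iint d\omega_m\Big\{A_m\mu\left[\epsilon(4+\lambda_1+3\mu)-b_1(3\lambda_1+\mu)\right]\\&\qquad\qquad+B_m\left[\epsilon\mu(4+3\lambda_1+\mu)-b_1\lambda_1(\lambda_1+3\mu)\right]\Big\}.\end{aligned}\tag{32}$$

Equations (29)–(32) are the central result of this paper. They hold for every $L>0$ and every set of transparencies, with no approximation beyond (1) and (3). The length enters only through the exponentials in (30). The barrier enters only through the amplitudes (19) and (20), which are integrals of explicit functions.

Every other linear statistic follows as well, including the average of each cumulant of the transferred charge. The jump of $p_k$ across the cut at $z=-u$ is $-2i\cosh(\pi k)\,p_k(u)$, so the mean density of the $u_n$ is

$$\varrho(u)=\frac1\pi\int d\omega_0\cosh(\pi k)\,p_k(u)+\frac1\pi\sum_{m=1}^{N-1}(-1)^m\iint d\omega_m\cosh(\pi k_1)\,\rho_m(u).\tag{33}$$

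The single-channel wire, excluded so far, fits the same formulas. Mehler's integral

$$\frac1{u+z}=\pi\int_0^\infty[dk]\,\frac{p_k(u)p_k(z)}{\cosh\pi k},$$

combined with (4), gives (29) with an empty sum and $w_0=2k\,p_k(u^0)/\sinh\pi k$. This is the classical solution [8].

As a first application we take an ideal interface, $u_n^0=1$, for which the amplitudes have a closed form. Here $Z=(1+c)^N(x+y)^{-N}$. The operator $C$ does not lower the order of the zero at $c=-1$, and $\mu$ lowers it by at most one. Since $\mathcal A$ is at most quadratic in $\mu$, the polynomial $\Psi$ is divisible by $(1+c)^{N-2}$. Its degree and the leading term (16) then force

$$\Psi=\tfrac12(1+c)^{N-2}\,D_{N-1}(x+y)^{-N}.$$

Differentiating the Legendre series of $(1+c)^{N-1}$ gives

$$(1+c)^{N-2}=\sum_{m=1}^{N-1}\frac{2^{N-1}(N-1)!\,(N-2)!}{(N+m)!\,(N-1-m)!}\,(2m+1)\,\mathsf P_m'(c).$$

To transform $(x+y)^{-N}$ we write it as a Laplace integral and use $\int_1^\infty e^{-rx}p_k(x)\,dx=(2/\pi r)^{1/2}\mathsf K_{ik}(r)$, with $\mathsf K$ the modified Bessel function. The transform is [17]

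$$\frac{2}{\pi(N-1)!}\int_0^\infty\! dr\,r^{N-2}\mathsf K_{ik_1}(r)\mathsf K_{ik_2}(r)=\frac{2^{N-3}\prod_{\pm\pm}\Gamma\big(\frac{N-1\pm ik_1\pm ik_2}2\big)}{\pi(N-1)!\,(N-2)!},$$

where the product runs over the four choices of signs. Multiplication by $D_{N-1}/16$ raises the argument of each gamma function by one. With the duplication formula we arrive at

$$\begin{aligned}w_m&=\frac{N!\,(N-1)!}{(N+m)!\,(N-1-m)!}\;\frac{\prod_{\pm\pm}\Gamma\big(\frac{N+1\pm ik_1\pm ik_2}2\big)}{\Gamma(\frac N2)\,\Gamma(\frac{N+1}2)^2\,\Gamma(\frac N2+1)},\\[4pt]w_0&=\frac{\big|\Gamma(\frac{N+1}2+ik)\big|^2}{\Gamma(\frac N2)\,\Gamma(\frac N2+1)}.\end{aligned}\tag{34}$$

Two limits provide checks. At $N=1$ the expression for $w_0$ becomes $2k/\sinh\pi k$, as found independently above. For $N\to\infty$ at fixed $t$, all amplitudes (34) lie in $(0,1]$ and tend to 1. By dominated convergence, (31) and (32) with $w_0=w_m=1$ and an unrestricted sum are the scaling functions of a thick NS wire. In the same limit the normal-state conductance $\langle G_{\rm N}\rangle=2G_0R(1)$ agrees with the sigma-model result [10], up to the unit of conductance used there.

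We finish with the localized regime $t\gg1$, for any $N$ and any barrier. Since $\epsilon\ge5/2$, the sum over $m$ in (29) is $O(e^{-5t/4})$. The first integral dominates, and Laplace's method gives

$$R(z)=\frac{\pi^{7/2}}8\,t^{-3/2}e^{-t/4}\left[w_0(0;u^0)\,p_0(z)+O(1/t)\right].\tag{35}$$

The amplitude $w_0(0;u^0)$ never vanishes. It is nonnegative for every initial condition, because $R(1)>0$. It is continuous in $u^0$, and by (34) it is positive at $u^0_n=1$. Equation (4) and the positivity of the transition density then give $w_0(0;u^0)=e^{t/4}\langle w_0(0;u)\rangle>0$ for all $u^0$.

Up to exponentially small terms, the ratio of (32) to (31) is the mean of $\frac54-\frac13k^2$ with a weight proportional to $k^2e^{-k^2t}[1+O(k^2)]$. The mean of $k^2$ is $3/(2t)+O(t^{-2})$. Therefore

$$\boxed{\;F_{\rm NS}=\frac54-\frac{(N+1)\ell}{4L}+O(L^{-2}).\;}\tag{36}$$

Neither displayed term depends on the barrier, and the limit does not depend on $N$.

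For the same wire in the normal state, $\langle\sum_nT_n\rangle=2R(1)$ and $\langle\sum_nT_n^2\rangle=-4R'(1)$. With $p_0'(1)=-\frac18$, Eq. (35) gives $F_{\rm N}\to3/4$. Hence

$$\frac{F_{\rm NS}}{F_{\rm N}}\to\frac53,\qquad\frac{\langle G_{\rm NS}\rangle}{\langle G_{\rm N}\rangle}\to\frac{2\sqrt\pi}{\Gamma(1/4)^2}\approx0.27.\tag{37}$$

In the diffusive regime these two ratios are 2 and 1. For a thick wire with a high barrier, Ref. [1] showed that $F_{\rm NS}$ falls from 2 to 2/3 as the length increases. Equation (36) shows that it then rises again and ends above the Poisson value. These numbers are ratios of ensemble averages in linear response. They describe many independent wires measured in parallel, rather than one typical localized sample.

To summarize, we have solved the time-reversal-symmetric DMPK equation for the mean density of transmission eigenvalues, with an arbitrary number of channels and an arbitrary initial condition. This gives the average shot noise of a disordered NS junction throughout the ballistic, diffusive, and localized regimes. Localization changes the Fano factor from 2/3 to a second universal value, 5/4, and reduces the enhancement by the superconductor from 2 to 5/3. Magnetic fields, spin-orbit scattering, and finite voltages are not covered by this calculation.
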